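\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand\ex{\ensuremath{\mathrm{ex}}}
\newcommand\Ent{\mathbb{H}}

\title{K\H ov\'ari--S\'os--Tur\'an bounds for counting\\ triangle-free subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\ex(n,H,F)$ be the largest number of copies of $H$ in an $F$-free graph on $n$ vertices. This function is $o(n^{|H|})$ exactly when $F$ is contained in a blow-up $H[r]$ of $H$, so $\ex(n,H,H[r])$ is the basic degenerate generalized Tur\'an number. We show that for every triangle-free graph $H$ on $h$ vertices it is $O(n^{h-1/(r+1+\ln h)})$. As $r$ grows, the saving in the exponent is asymptotically the $1/r$ of the K\H ov\'ari--S\'os--Tur\'an theorem. The previous saving, due to Gir\~ao, Hunter and Wigderson, was $h^{-O(h)}/r$. When $H$ has a homomorphism to $C_5$ we obtain the saving $1/r$ exactly. This determines the order of magnitude in infinitely many cases. For example, for every odd $k\geq 5$ we have $\ex(n,C_k,C_k[2])=\Theta(n^{k-1/2})$ and $\ex(n,C_k,C_k[3])=\Theta(n^{k-1/3})$. The exact bounds come from a Sidorenko-type inequality: for such $H$, a graph with $H$-density $\gamma$ has $H[r]$-density at least $\gamma^{r^2}$.
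\end{abstract}

\noindent
{\bf Keywords:} generalized Tur\'an numbers, blow-ups, odd cycles

\noindent
{\bf AMS Subj.\ Class.}: 05C35, 05C38

\section{Introduction}

For graphs $H$ and $G$, let $\mathcal N(H,G)$ be the number of copies of $H$ in $G$. The \emph{generalized Tur\'an number}
\[
\ex(n,H,F)
\]
is the maximum of $\mathcal N(H,G)$ over all $n$-vertex graphs $G$ with no subgraph isomorphic to $F$. For $H=K_2$ it is the Tur\'an number $\ex(n,F)$. Throughout, $h\geq 2$ denotes the number of vertices of $H$. The \emph{blow-up} $H[r]$ is obtained by replacing every vertex of $H$ by a \emph{class} of $r$ independent vertices and every edge by a $K_{r,r}$.

Alon and Shikhelman \cite{AS} showed that $\ex(n,H,F)=o(n^h)$ if $F$ is a subgraph of a blow-up of $H$, and that $\ex(n,H,F)=\Theta(n^h)$ otherwise. For the second case, Gerbner and Palmer \cite{GP} gave an analogue of the Erd\H os--Stone--Simonovits theorem. It shows, for instance, that $\ex(n,C_5,F)=(1+o(1))(n/5)^5$ for each $3$-chromatic graph $F$ containing a triangle. In the first case, called \emph{degenerate}, one would like an analogue of the theorem of K\H ov\'ari, S\'os and Tur\'an \cite{KST},
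\begin{equation}\label{kst}
\ex(n,K_2,K_2[r])=\ex(n,K_{r,r})=O(n^{2-1/r}).
\end{equation}

Treating the copies of $H$ as hyperedges and applying a theorem of Erd\H os \cite{Er} gives $\ex(n,H,H[r])=O(n^{h-1/r^{h-1}})$. The case $H=K_3$ is an old problem of Erd\H os, singled out in \cite{GP}. There the $O$ can be replaced by $o$; see Balogh, Jiang and Luo \cite{BJL}. For triangle-free $H$ much more is known. In their work on Nikiforov's blow-up theorem \cite{Ni}, Gir\~ao, Hunter and Wigderson proved the following.

\begin{theorem}[Gir\~ao, Hunter, Wigderson, \cite{GHW}]\label{ghw}
For every triangle-free graph $H$ there is an $\alpha_H>0$ such that $\ex(n,H,H[r])=O(n^{h-\alpha_H/r})$ for all $r$.
\end{theorem}

Their argument gives a constant $\alpha_H$ of the form $h^{-O(h)}$. Our first result shows that the exponent in (\ref{kst}) holds asymptotically for every triangle-free graph, with $H$ entering only in a lower-order term.

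\begin{theorem}\label{main}
If $H$ is triangle-free, then for all $n$ and $r$,
\[
\ex(n,H,H[r])\leq 22hr\cdot n^{h-\frac{1}{r+1+\ln h}}.
\]
\end{theorem}

Call $H$ \emph{$C_5$-colorable} if it has a homomorphism to $C_5$. Every cycle other than the triangle is $C_5$-colorable. For these graphs we remove the lower-order term, and we may forbid a larger graph. For $t\geq r$, let $H[r,t]$ be obtained from $H[t]$ by marking $r$ vertices in each class and deleting the edges that have no marked endpoint. Thus $H[r,r]=H[r]$.

\begin{theorem}\label{exact}
If $H$ is $C_5$-colorable and $t\geq r$, then
\[
\ex(n,H,H[r,t])=O(n^{h-1/r}).
\]
\end{theorem}

The case $H=K_2$ is due to F\"uredi and West \cite{FW}. To see how sharp these bounds are, recall that $H$ is a \emph{core} if every homomorphism from $H$ to itself is an automorphism. Odd cycles are cores.

\begin{prop}\label{lower}
If $H$ is a core and $t\geq r$, then $\ex(n,H,H[r,t])=\Omega\left(n^{h-2}\,\ex(n,K_{r,t})\right)$.
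\end{prop}

Since $\ex(n,K_{r,r})=\Omega(n^{2-2/(r+1)})$ for $r\geq2$ by the standard deletion argument, every triangle-free core satisfies
\[
\Omega\left(n^{h-\frac{2}{r+1}}\right)\leq \ex(n,H,H[r])\leq O\left(n^{h-\frac{1}{r+1+\ln h}}\right).
\]
For large $r$, the remaining gap is the factor of two that is open already for $H=K_2$. A saving larger than $1/r$ for even one core would improve the exponent in (\ref{kst}). Alon, R\'onyai and Szab\'o \cite{ARS} proved that $\ex(n,K_{r,t})=\Omega(n^{2-1/r})$ for $r\geq 2$ and $t>(r-1)!$. So Theorem~\ref{exact} and Proposition~\ref{lower} give the following.

\begin{cor}\label{cycles}
Let $H$ be a $C_5$-colorable core, for example an odd cycle of length at least $5$. If $r\geq 2$ and $t>(r-1)!$, then
\[
\ex(n,H,H[r,t])=\Theta(n^{h-1/r}).
\]
In particular, $\ex(n,H,H[2])=\Theta(n^{h-1/2})$ and $\ex(n,H,H[3])=\Theta(n^{h-1/3})$.
\end{cor}

Let $\hom(H,G)$ be the number of homomorphisms from $H$ to the $n$-vertex graph $G$, and let $t(H,G)=\hom(H,G)/n^h$. Note that $\mathcal N(H,G)\leq t(H,G)n^h$. Shapira and Yuster \cite{SY} asked how small the density of a blow-up of $H$ can be when the density of $H$ is given, and whether the minimum is attained by the random graph. Theorem~\ref{exact} follows from a positive answer for balanced blow-ups of $C_5$-colorable graphs.

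\begin{theorem}\label{density}
If $H$ is $C_5$-colorable, then for every graph $G$ and every $r$,
\[
t(H[r],G)\geq t(H,G)^{r^2}.
\]
\end{theorem}

As $H[r]$ has $r^2e(H)$ edges, dense random graphs give equality in the limit. In the language of Conlon and Lee \cite{CL}, the theorem says that $H[r]$ dominates $H$.

We do not know whether Theorems~\ref{exact} and~\ref{density} hold for all triangle-free graphs. Our methods give nothing new for $H=K_3$, so the problem of Erd\H os remains open.

Theorem~\ref{main} is proved in Section~\ref{general section} and Theorem~\ref{density} in Section~\ref{density section}. In Section~\ref{cycle section} we prove Theorem~\ref{exact} and Proposition~\ref{lower}. There we also extend the Alon--Krivelevich--Sudakov bound for degenerate forbidden graphs to all $C_5$-colorable $H$, with no loss in the exponent.

\section{Counting a triangle-free graph in $H[r]$-free graphs}\label{general section}

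We build the blow-up one vertex at a time, an approach that Fox, Wigderson and Zhou \cite{FWZ} used for Nikiforov's theorem. Each vertex $i$ of $H$ has a set $V_i\subseteq V(G)$ of candidates, and these sets need not be disjoint. The \emph{density of $H$ on $(V_i)$} is the proportion of tuples in $\prod_i V_i$ that are homomorphisms from $H$ to $G$.

The proof has two ingredients. The first is that one vertex can be selected with almost no loss of density. The auxiliary graph in the next proof, and the observation that its neighborhoods are product sets, are taken from \cite{GHW}. In that paper each step replaces the density by a power of itself.

\begin{lemma}\label{step}
Let $u$ be a vertex of a graph $H$ whose neighborhood $S$ is independent, and let $0<\epsilon<1/2$. Suppose that $H$ has density at least $p>0$ on nonempty sets $(V_i)$, and let $Z\subseteq V(G)$ satisfy $|Z|\leq \epsilon p|V_u|$. Then there are a vertex $v\in V_u\setminus Z$ and sets $V_i'\subseteq V_i\cap N_G(v)$ for $i\in S$ such that
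\[
\prod_{i\in S}\frac{|V_i'|}{|V_i|}\geq \epsilon p,
\]
and $H$ has density at least $(1-2\epsilon)p$ after $V_i$ is replaced by $V_i'$ for each $i\in S$.
\end{lemma}

\begin{proof}
Put $A=\prod_{i\in S}V_i$ and $B=\prod_{j\notin S}V_j$. (If $S$ is empty, then $A$ is a single point.) Join $a\in A$ to $b\in B$ if together they form a homomorphism from $H$ to $G$. This bipartite graph has at least $p|A||B|$ edges. Let $A_b$ be the neighborhood of $b\in B$. Because $S$ is independent, a nonempty $A_b$ has the form
\begin{equation}\label{product}
A_b=\prod_{i\in S}\{x\in V_i : xb_j\in E(G)\text{ for all }j\in N_H(i)\}.
\end{equation}

Let $B'$ consist of those $b\in B$ with $b_u\notin Z$ and $|A_b|\geq \epsilon p|A|$. Each of these two conditions excludes at most $\epsilon p|A||B|$ edges. So the number $m$ of edges between $A$ and $B'$ is at least $(1-2\epsilon)p|A||B|$. Writing $d(a)$ for the number of neighbors of $a$ in $B'$, we get from the Cauchy--Schwarz inequality that
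\[
\sum_{b\in B'}\sum_{a\in A_b}d(a)=\sum_{a\in A}d(a)^2\geq \frac{m^2}{|A|}\geq (1-2\epsilon)p|B|\sum_{b\in B'}|A_b|.
\]
Hence for some $b\in B'$ there are at least $(1-2\epsilon)p|A_b||B|$ edges between $A_b$ and $B$. Take $v=b_u$, and let the sets $V_i'$ be the factors in (\ref{product}).
\end{proof}

The second ingredient is the order of the steps. Lemma~\ref{step} bounds the total shrinkage of the candidate sets, but does not say which sets shrink. We always serve the class whose candidate set has shrunk the most relative to the number of vertices it has received. This is the greedy strategy in the ``cup game'' of scheduling theory, and invariant (iii) below is the usual harmonic bound for that game (see \cite{ABF,DS}).

\begin{proof}[Proof of Theorem~\ref{main}]
For $1\leq j\leq h$ let $\eta_j=\sum_{m=j}^{h-1}1/m$. Then $\eta_h=0$ and $\ln h\leq \eta_1\leq 1+\ln h$. Let $G$ have $n$ vertices and $\gamma=t(H,G)>0$. Put $\epsilon=1/(4hr)$ and $M=8hr/\gamma$. We will show that $G$ contains $H[r]$ whenever
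\begin{equation}\label{large}
n\geq hr\,M^{r+\eta_1}.
\end{equation}
This is enough. Indeed, $(hr)^{1/(r+\eta_1)}\leq e$, so an $H[r]$-free graph then satisfies
\[
\gamma<8hr\left(\frac{hr}{n}\right)^{1/(r+\eta_1)}\leq 22hr\cdot n^{-1/(r+1+\ln h)}.
\]

Assume (\ref{large}). We construct pairwise disjoint sets $Z_i\subseteq V(G)$, $i\in V(H)$, adding one vertex in each of $hr$ steps. A vertex $i$ of $H$ is \emph{active} while $|Z_i|<r$. Each active vertex has a nonempty candidate set $V_i$ and an \emph{excess}
\[
x_i=\log_M\frac{n}{|V_i|}-|Z_i|.
\]
After $s$ steps the following will hold.
\begin{enumerate}
\item[(i)] If $i$ and $j$ are adjacent in $H$, then every vertex of $Z_i$ is adjacent to all of $Z_j$, and also to all of $V_j$ if $j$ is active.
\item[(ii)] The subgraph $H'$ of $H$ induced by the active vertices has density at least $(1-2\epsilon)^s\gamma$ on the candidate sets.
\item[(iii)] Every nonempty set $J$ of active vertices satisfies $\sum_{i\in J}x_i\leq |J|\eta_{|J|}$.
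\end{enumerate}
Initially $Z_i=\emptyset$ and $V_i=V(G)$ for all $i$, and these properties are clear.

Suppose that they hold after $s<hr$ steps. Put $p=(1-2\epsilon)^s\gamma$. Then $p\geq \gamma/2$, so $\epsilon p\geq 1/M$. Let $u$ be an active vertex of maximum excess. By (iii) we have $x_u\leq \eta_1$, and so (\ref{large}) gives
\[
|V_u|\geq nM^{-(r-1+\eta_1)}\geq hrM.
\]
Therefore $Z=\bigcup_iZ_i$ has $|Z|<hr\leq \epsilon p|V_u|$. As $H'$ is triangle-free, Lemma~\ref{step} applies to $H'$, $u$ and $Z$. Add the resulting vertex $v$ to $Z_u$, and replace $V_i$ by $V_i'$ for each active neighbor $i$ of $u$.

Property (i) is preserved because $v\in V_u$ and $V_i'\subseteq V_i\cap N_G(v)$. Property (ii) follows from the lemma, since deleting $u$ from $H'$, should it become inactive, cannot decrease the density.

It remains to check (iii). In this step $x_u$ decreases by $1$. The other excesses increase by nonnegative amounts whose sum is at most $\log_M(1/(\epsilon p))\leq 1$. Let $J$ be a set of $j$ vertices that are active after the step. If $u\in J$, then the total excess of $J$ has not increased. If $u\notin J$, then by the choice of $u$ the average excess of $J$ before the step was at most that of $J\cup\{u\}$, which was at most $\eta_{j+1}$. So the total excess of $J$ is now at most
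\[
j\eta_{j+1}+1=j\eta_j.
\]

After $hr$ steps every $Z_i$ has $r$ vertices, and by (i) these sets are the classes of a copy of $H[r]$.
\end{proof}

\section{The density of a blow-up}\label{density section}

We prove Theorem~\ref{density} by constructing a random homomorphism of $H[r]$ with large entropy. This is a standard way to compare homomorphism counts; see, for example, Kopparty and Rossman \cite{KR}.

We write $\Ent$ for entropy and $I$ for mutual information. If a random variable $A$ takes values in a specified finite set $\Omega$, its \emph{deficiency} given $W$ is
\[
\delta(A\mid W)=\log|\Omega|-\Ent(A\mid W).
\]
A tuple is regarded as taking values in the product of the specified sets. Deficiency is nonnegative, does not decrease under further conditioning, and satisfies the chain rule $\delta(A,B\mid W)=\delta(A\mid W)+\delta(B\mid A,W)$. Moreover, $I(A;B\mid W)\leq \delta(A,B\mid W)$.

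The following lemma is a conditional form of the well-known entropy proof of Sidorenko's inequality for $K_{r,r}$.

\begin{lemma}\label{bipartite}
For any finitely-valued random variables $A,B,W$ there are $r$-tuples $\mathbf A=(A_1,\dots,A_r)$ and $\mathbf B=(B_1,\dots,B_r)$, jointly distributed with $W$, such that each $(A_i,B_j,W)$ has the distribution of $(A,B,W)$ and
\[
\delta(\mathbf A,\mathbf B\mid W)\leq r\,\delta(A,B\mid W)+r(r-1)\,I(A;B\mid W).
\]
\end{lemma}

\begin{proof}
Sample $A_1,\dots,A_r$ independently from the distribution of $A$ given $(B,W)$. Then sample $B_1,\dots,B_r$ independently from the distribution of $B$ given $(\mathbf A,W)$. The triples $(A_i,B_j,W)$, $(A_i,B,W)$ and $(A,B,W)$ all have the same distribution. Let
\[
L=I(\mathbf A;B\mid W)=\Ent(\mathbf A\mid W)-r\,\Ent(A\mid B,W)\leq r\,I(A;B\mid W).
\]
We have $\delta(\mathbf A\mid W)=r\,\delta(A\mid B,W)-L$ and $\delta(\mathbf B\mid \mathbf A,W)=r\,(\delta(B\mid W)+L)$. The sum of these is $r\,\delta(A,B\mid W)+(r-1)L$.
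\end{proof}

For the pentagon, the order in which the classes are blown up matters. We hold one vertex fixed and blow up its two neighbors. The new vertices then reveal information about the two ends of the opposite edge separately, which cannot increase the dependence between those ends. So the opposite edge can be blown up by Lemma~\ref{bipartite}. The fixed vertex is blown up last.

\begin{proof}[Proof of Theorem~\ref{density}]
We may assume that $t(H,G)>0$. Fix a homomorphism from $H$ to the cycle with vertices $0,1,2,3,4$. Let $S_i$ be the preimage of $i$, possibly empty, and let $\Omega_i=V(G)^{S_i}$. Call $x\in\Omega_i$ and $y\in \Omega_{i+1}$ (indices modulo $5$) \emph{compatible} if they map every edge of $H$ between $S_i$ and $S_{i+1}$ to an edge of $G$. A homomorphism from $H$ to $G$ is a choice of one element from each $\Omega_i$ such that consecutive elements are compatible. A homomorphism from $H[r]$ to $G$ is a choice of an $r$-tuple from each $\Omega_i$ such that all pairs of entries from consecutive tuples are compatible.

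Let $(X_0,\dots,X_4)$ be a uniformly random homomorphism from $H$ to $G$, and put
\[
D=\delta(X_0,\dots,X_4)=-\log t(H,G),\qquad U=\delta(X_0,X_2,X_3).
\]
Given $(X_0,X_2,X_3)$, the variables $X_1$ and $X_4$ are independent. The first is uniform on the elements compatible with $X_0$ and $X_2$, and the second is uniform on those compatible with $X_0$ and $X_3$. We define $r$-tuples $Y_i\in\Omega_i^r$ in three steps.

\medskip
{\bf Step 1}: Given $(X_0,X_2,X_3)$, let $Y_1$ consist of $r$ copies of $X_1$ and $Y_4$ of $r$ copies of $X_4$, all conditionally independent. Write $Y=(Y_1,Y_4)$. By the chain rule,
\begin{equation}\label{first}
\delta(X_0,X_2,X_3,Y)=U+r(D-U).
\end{equation}
Once $X_0$ is fixed, $Y_1$ is generated from $X_2$ alone and $Y_4$ from $X_3$ alone, with independent randomness. Consequently,
\begin{equation}\label{local}
I(X_2;X_3\mid X_0,Y)\leq I(X_2,Y_1;X_3,Y_4\mid X_0)=I(X_2;X_3\mid X_0)\leq U.
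\end{equation}

{\bf Step 2}: Apply Lemma~\ref{bipartite} with $A=X_2$, $B=X_3$ and $W=(X_0,Y)$, and call the resulting tuples $Y_2$ and $Y_3$. By the distributional statement in the lemma, each entry of $Y_2$ is compatible with all entries of $Y_1$ and $Y_3$, and each entry of $Y_3$ is compatible with all entries of $Y_4$. By (\ref{local}),
\begin{equation}\label{second}
\delta(Y_2,Y_3\mid Y)\leq\delta(Y_2,Y_3\mid X_0,Y)\leq r\,\delta(X_2,X_3\mid X_0,Y)+r(r-1)U.
\end{equation}

{\bf Step 3}: Let $Y_0$ consist of $r$ independent samples from the distribution of $X_0$ given $Y$, conditionally independent of $(Y_2,Y_3)$ given $Y$. Each entry of $Y_0$ is compatible with all entries of $Y_1$ and $Y_4$.

\medskip
Thus $(Y_0,\dots,Y_4)$ is always a homomorphism from $H[r]$ to $G$. Using $\delta(Y)\geq 0$, (\ref{second}) and (\ref{first}), we obtain
\begin{align*}
-\log t(H[r],G)\leq \delta(Y_0,\dots,Y_4)
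&=\delta(Y)+r\,\delta(X_0\mid Y)+\delta(Y_2,Y_3\mid Y)\\
&\leq r\,\delta(X_0,X_2,X_3,Y)+r(r-1)U\\
&=rU+r^2(D-U)+r(r-1)U=r^2D. \qedhere
\end{align*}
\end{proof}

\section{Counting cycles and other $C_5$-colorable graphs}\label{cycle section}

For a homomorphism $\varphi$ from $H[r]$ to $G$ and a vertex $i$ of $H$, let $U_i(\varphi)$ be the set of vertices of $G$ that are adjacent to the whole image of class $j$ for every $j\in N_H(i)$. This set contains the image of class $i$, and is determined by the restriction of $\varphi$ to the other classes.

\begin{proof}[Proof of Theorem~\ref{exact}]
Let $G$ have $n$ vertices and put $\gamma=t(H,G)$. It suffices to find a copy of $H[r,t]$ when $n\gamma^r>h^2(r^2+t)$. By Theorem~\ref{density}, $\tau=t(H[r],G)$ is at least $\gamma^{r^2}$.

Let $w$ be a vertex in class $i$ of $H[r]$. We claim that $t(H[r]-w,G)\leq \tau^{1-1/r}$. This is trivial for $r=1$. For $r\geq 2$, map the other classes to $V(G)$ uniformly at random. Let $\xi=|U_i|/n$ if this map is a homomorphism, and $\xi=0$ otherwise. Then $\tau=\mathbb E\,\xi^r$ and $t(H[r]-w,G)=\mathbb E\,\xi^{r-1}$, so the claim follows from Jensen's inequality. Hence
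\begin{equation}\label{minus}
\hom(H[r]-w,G)\leq \frac{\hom(H[r],G)}{n\tau^{1/r}}\leq\frac{\hom(H[r],G)}{n\gamma^r}.
\end{equation}

Choose a homomorphism $\varphi$ from $H[r]$ to $G$ uniformly at random. For distinct vertices $w,w'$, a homomorphism with $\varphi(w)=\varphi(w')$ is determined by its restriction to $H[r]-w$. So by (\ref{minus}), $\varphi$ fails to be injective with probability at most $h^2r^2/(n\gamma^r)$. Similarly, if $w$ is in class $i$, then a homomorphism of $H[r]-w$ has fewer than $ht$ extensions $\varphi$ with $|U_i(\varphi)|<ht$. So the probability that some $U_i(\varphi)$ has fewer than $ht$ vertices is at most $h^2t/(n\gamma^r)$.

It follows that there is an injective $\varphi$ with $|U_i(\varphi)|\geq ht$ for all $i$. Use its image for the marked vertices, and greedily choose $t-r$ unused vertices from each $U_i(\varphi)$ for the unmarked ones. This gives a copy of $H[r,t]$.
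\end{proof}

We now give the construction that completes the proof of Corollary~\ref{cycles}.

\begin{proof}[Proof of Proposition~\ref{lower}]
A core with at least two vertices has an edge, say $ab$. Let $m=\lfloor n/h\rfloor$. Choosing two disjoint $m$-sets at random in an extremal graph for $\ex(n,K_{r,t})$ shows that there is a $K_{r,t}$-free bipartite graph with parts of size $m$ and $\Omega(\ex(n,K_{r,t}))$ edges. Form $G$ from $H[m]$ by putting this graph between classes $a$ and $b$ in place of the complete bipartite graph, and add isolated vertices to reach $n$ vertices. Then $\mathcal N(H,G)=\Omega(n^{h-2}\ex(n,K_{r,t}))$.

Suppose that $G$ contains $H[r,t]$. Composing the embedding with the projection of $G$ onto $H$ gives a homomorphism $\pi$ from $H[r,t]$ to $H$. Choose one marked vertex in each class of $H[r,t]$. These vertices span a copy of $H$, on which $\pi$ acts as an automorphism $\sigma$ of $H$.

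A vertex $x$ of class $i$ is adjacent to the chosen vertex of class $j$ for every $j\in N_H(i)$. Therefore $N_H(\pi(x))\supseteq N_H(\sigma(i))$. This forces $\pi(x)=\sigma(i)$, as otherwise sending $\sigma(i)$ to $\pi(x)$ and fixing all other vertices would be a non-injective homomorphism from $H$ to itself. Thus the adjacent classes $\sigma^{-1}(a)$ and $\sigma^{-1}(b)$ of $H[r,t]$ lie in classes $a$ and $b$ of $G$. They span a copy of $K_{r,t}$, a contradiction.
\end{proof}

A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. Alon, Krivelevich and Sudakov \cite{AKS} proved that $\ex(n,F)=O(n^{2-1/(4d)})$ for every $d$-degenerate bipartite graph $F$. Theorem~\ref{density} lets us carry out a counting version of their dependent random choice argument, with the same saving in the exponent.

\begin{theorem}\label{degenerate}
Let $H$ be $C_5$-colorable, let $d\geq 1$, and let $F$ be a $d$-degenerate subgraph of a blow-up of $H$. Then
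\[
\ex(n,H,F)=O\left(n^{h-\frac1{4d}}\right).
\]
\end{theorem}

\begin{proof}
Let $F$ have $f$ vertices, and put $r=2d$. Let $G$ have $n$ vertices and $\gamma=t(H,G)$. Call a homomorphism $\varphi$ from $H[r]$ to $G$ \emph{poor} if, for some $i$, there is a set
\[
Q\subseteq\bigcup_{j\in N_H(i)}U_j(\varphi)
\]
of at most $d$ vertices, possibly empty, with fewer than $f$ common neighbors in $U_i(\varphi)$. In that case all of class $i$ is mapped into this set of common neighbors, which is determined by $Q$ and the restriction of $\varphi$ to the other classes. So the number of poor homomorphisms is at most
\[
h(n+1)^dn^{(h-1)r}f^r=O(n^{hr-d}).
\]
By Theorem~\ref{density} there are at least $\gamma^{4d^2}n^{hr}$ homomorphisms in total. Hence some $\varphi$ is not poor, provided that $\gamma\geq Kn^{-1/(4d)}$ for a large enough constant $K$.

Now embed the vertices of $F$ in a degeneracy order, placing each vertex of class $i$ in $U_i(\varphi)$. When we reach such a vertex, the images of its earlier neighbors form a subset of $\bigcup_{j\in N_H(i)}U_j(\varphi)$ of size at most $d$. They have at least $f$ common neighbors in $U_i(\varphi)$, and one of these is still unused. Thus $G$ contains $F$.
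\end{proof}

\end{document}
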